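\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Y}{\mathbf Y}
\newcommand{\e}{\mathbf e}
\newcommand{\F}{\mathcal F}
\newcommand{\rr}{\mathsf r}
\newcommand{\ds}{d^{\circ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf The open $SO(1,5)$ spin magnet:\\[2pt] completeness of the basis of separated variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the open conformal spin chain in four dimensions with a scalar principal series representation at each site. For any length and arbitrary inhomogeneities we prove that the transformation to separated variables is unitary. This settles the completeness conjecture of Derkachov and Olivucci, and removes the assumption on which the derivation of the Basso--Dixon formula for fishnet Feynman integrals rests.
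\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Sklyanin's separation of variables \cite{Skl} starts from the eigenfunctions of an auxiliary commuting family, usually the conserved charges of an open chain. For noncompact models these eigenfunctions belong to the continuous spectrum. They can often be written down explicitly \cite{DKM,DM}, but one still has to show that no part of the spectrum is missing.

Completeness is known for the Toda chain \cite{Wal,STS,Koz}, for $SL(2,\RR)$ magnets \cite{DKoM} and, by a theorem of Manashov \cite{Man}, for $SL(2,\mathbb C)$ magnets; a reflecting boundary is treated in \cite{ADV}. The proofs for the magnets use Mellin--Barnes integrals of Gustafson type. They rely on the fact that in rank one the joint spectrum is simple and the overlaps of eigenfunctions are products of gamma functions.

The magnet based on the four-dimensional conformal group $SO(1,5)$ \cite{CDI} generates the square lattice Feynman graphs of the fishnet theory \cite{GK}. Its spectrum has unbounded multiplicities, and the overlaps involve $R$-matrices. Derkachov and Olivucci \cite{DO1,DO2} constructed eigenfunctions of the homogeneous open chain, computed their scalar products by diagram technique, and conjectured that they form a complete set \cite{DO1}. Assuming this, they obtained a spectral representation of the four-point fishnet integrals. That representation was shown in \cite{BDKKZ} to equal the determinant proposed by Basso and Dixon \cite{BD}. The same basis, or its $d$-dimensional version, is used in \cite{DFO,AO}. To our knowledge the conjecture has remained open for a general number of sites.

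Here we prove the conjecture for every number of sites $N$, and more generally for every inhomogeneous chain of scalar principal series representations (Theorem~\ref{main}). As an application we prove the spectral representation of fishnet integrals (Theorem~\ref{fish}). That formula is due to \cite{BD,DO1,DO2}. What we add is a derivation free of assumptions, including the passage to non-unitary parameters and to coinciding points.

The guiding idea comes from the work of Derkachov and Valinevich on the $SL(3,\mathbb C)$ magnet \cite{DV}. Elementary intertwining operators permute the parameters of a chain, while the commuting family does not depend on the parameter at its end. Hence any parameter can be moved to the end and replaced. We use this to diagonalize the commuting family and to reduce completeness to the single chain whose parameters all vanish. For this chain we identify the integration variables of the eigenfunction with coordinates on the flag manifold of $GL(N,\HH)$, where $\HH$ denotes the quaternions. The Sklyanin measure then turns out to be the Plancherel measure of $GL(N,\HH)$. This last step has models in the group theory of the Toda chain \cite{Wal,STS,GKLO} and in the derivation of relative Plancherel formulae by integration of matrix coefficients over a subgroup \cite{II,SV}.

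Section 2 defines the model and Section 3 collects the facts about $GL(N,\HH)$. In Section 4 we construct the eigenfunctions, state the main theorem and change the parameters. The proof is finished in Section 5. Fishnet integrals are treated in Section 6.

\section{$SO(1,5)$ magnet: the model}

We identify $\RR^4$ with $\HH$ and write $dx$ for the Lebesgue measure. The space of states is $L^2(\HH^N)$, with coordinates $x=(x_1,\dots,x_N)$, and we put $x_{N+1}=0$. The elementary intertwining operators \cite{CDI} are
\begin{equation}
S_{2k-1}(b)=(-\Delta_{x_k})^{-b},\qquad S_{2k}(b)=|x_k-x_{k+1}|^{-2b},\qquad k=1,\dots,N .
\end{equation}
They are unitary for imaginary $b$. For $0<\re b<2$ the first one is the convolution in $x_k$ with
\begin{equation}
R_b(x)=c_b\,|x|^{2b-4},\qquad c_b=\frac{\Gamma(2-b)}{4^b\pi^2\,\Gamma(b)} .
\end{equation}
The scaling dimensions and the inhomogeneities of the chain are encoded in imaginary numbers $a_1,\dots,a_{2N-1}$. The operators to be diagonalized are
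\begin{equation}\label{Q}
Q(v,w)=S_{2N}(a_{2N-1}-w)\cdots S_2(a_1-w)\,S_1(v-w)\,S_2(v-a_1)\cdots S_{2N}(v-a_{2N-1}),
\end{equation}
where $v,w\in i\RR$. It is convenient to add two parameters on which $Q$ does not depend:
$$U=(a_0,a_1,\dots,a_{2N-1},a_{2N}).$$
We write $s_jU$ for the list with $a_{j-1}$ and $a_j$ interchanged.

The homogeneous chain corresponds to
\begin{equation}
U_\gamma=\bigl(-\tfrac\gamma2,\tfrac\gamma2,-\tfrac\gamma2,\dots,\tfrac\gamma2,-\tfrac\gamma2\bigr).
\end{equation}
In this case $Q(-\frac\gamma2-u,-\frac\gamma2)$ is the product of $S_{2k}(\gamma)S_{2k-1}(-u)S_{2k}(-u-\gamma)$ over $k=1,\dots,N$, from left to right. For $\gamma=i\lambda$ this is the operator $\mathbb Q_N(u)$ of \cite{DO1}, which generates the hamiltonian of the chain with scaling dimension $2-i\lambda$.

A separated variable is a number $Y=1+\frac n2+i\nu$ with $n\in\mathbb Z_{\ge0}$, $\nu\in\RR$. It labels the irreducible unitary representation
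$$\tau_Y(z)=|z|^{-2i\nu}\sigma_n(z/|z|)$$
of $\HH^\times$, where $\sigma_n$ is the $(n+1)$-dimensional representation of $SU(2)$. For $\Y=(Y_1,\dots,Y_N)$ put $V_\Y=\bigotimes_k\mathbb C^{n_k+1}$. The label $0$ in place of $\Y$ means that all $n_k$ and $\nu_k$ vanish. Let
\begin{equation}\label{q}
q_Y(a)=4^{-a}\,\frac{\Gamma(\bar Y-a)}{\Gamma(Y+a)},\qquad q_\Y(a)=\prod_kq_{Y_k}(a),\qquad\text{so that}\quad\overline{q_Y(a)}\;q_Y(-\bar a)=1 .
\end{equation}
The Sklyanin measure, which includes summation over the $n_k$, is
\begin{equation}\label{mu}
d\mu(\Y)=\prod_{j<k}|Y_j-Y_k|^2\,|Y_j+\bar Y_k-1|^2\ \prod_{k=1}^N\frac{(n_k+1)\,d\nu_k}{2\pi^{2N+1}} .
\end{equation}
Throughout, $\Omega$ is an arbitrary Borel fundamental domain for the permutations of $Y_1,\dots,Y_N$. For matrices, $\|\cdot\|$ is the operator norm and $*$ is the hermitian conjugation. We write $\langle f,f'\rangle=\int ff'\,dx$, without conjugation.

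\section{Principal series representations of the group $GL(N,\HH)$}

\subsection{The Plancherel formula}

Let $G=GL(N,\HH)$ act on columns, and let $D(g)$ be the Jacobian of this action. With $[z]=|z|^4$ we have $D(t)=\prod_i[t_{ii}]$ for triangular $t$. For such $t$ put
$$\rho(t)=\prod_i[t_{ii}]^{\,i-\frac{N+1}2},\qquad\tau_\Y(t)=\bigotimes_i\tau_{Y_i}(t_{ii}).$$
Let $B$ be the lower triangular subgroup and $T=(\HH^\times)^N$ the diagonal subgroup. We use the measures
$$dg=D(g)^{-N}\prod_{i,j}dg_{ij},\qquad\ds h=D(h)^{-\frac{N+1}2}\prod_{i\ge j}dh_{ij},\qquad d_lh=\rho(h)^{-1}\ds h .$$
The last one is a left Haar measure on $B$. For $g=hu$ with upper unitriangular $u$ one has $dg=d_lh\,du$, where $du$ is the Lebesgue measure. On functions with $\phi(hg)=\rho(h)^2\phi(g)$ the integral $\oint\phi=\int\phi(u)\,du$ is invariant under right shifts by $G$.

The representation $\pi_\Y$ acts by right shifts on $V_\Y$-valued functions with $\phi(hg)=\rho(h)\tau_\Y(h)\phi(g)$, the squared norm being $\oint|\phi|^2$. The kernel of $\pi_\Y(F)=\int F(g)\pi_\Y(g)\,dg$ with respect to $\oint$ is
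\begin{equation}\label{K}
K_F^\Y(g,g')=\int_BF(g^{-1}hg')\,\tau_\Y(h)\,\ds h .
\end{equation}

The group $G$ is a real form of $GL(2N,\mathbb C)$ with one conjugacy class of Cartan subgroups. For such groups the Plancherel theorem of Harish-Chandra \cite{HC}, \cite[Ch.~XIII]{Kn} involves only the minimal principal series, one for each orbit of the Weyl group. The density is a constant times the modulus of the product of all positive roots, evaluated on the infinitesimal character. For $\pi_\Y$ this character has the $2N$ components $-i\nu_k\pm\frac{n_k+1}2$, and their Vandermonde product gives (\ref{mu}). Thus
\begin{equation}\label{Pl}
\int_GF\,\overline{F'}\,dg=\int_\Omega\tr\bigl(\pi_\Y(F)\,\pi_\Y(F')^*\bigr)\,d\mu(\Y),
\end{equation}
and the fields $\Y\mapsto\pi_\Y(F)$, $F\in C_c^\infty(G)$, are dense among all square integrable fields of Hilbert--Schmidt operators on $\Omega$.

Let us check the constant. For $g=hk$, $k\in Sp(N)$, we have $dg=\omega\,d_lh\,dk$ with $dk$ of mass one. Integration of $e^{-\tr g^*g}D(g)^N$ gives $\omega=\pi^{N(N-1)}/\prod_{j=1}^N\Gamma(2j)$. Take $F=F'=e^{-\tr g^*g}D(g)^{(s+N-1)/2}$ with large $s$. Then $\pi_\Y(F)$ vanishes unless all $n_k=0$, and in that case it is a rank one orthogonal projector times $\omega\pi^{N(N+1)}\prod_k\Gamma(s-i\nu_k)$. The left side of (\ref{Pl}) is $\omega\pi^{N(N+1)}4^{-N(s+N-1)}\prod_{j=0}^{N-1}\Gamma(2s+2j)$. Let $s\to\infty$, and use $|\Gamma(s+i\nu)|^2\sim\Gamma(s)^2e^{-\nu^2/s}$ on the scale $\nu\sim\sqrt s$ together with Mehta's integral \cite{Meh}
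$$\int_{\RR^N} e^{-\sum t_k^2/2}\prod_{j<k}(t_j-t_k)^4\,dt=(2\pi)^{N/2}N!\prod_{j=1}^N\Gamma(2j).$$
Both sides are asymptotic to $\omega\pi^{N(N+1)}\Gamma(s)^{2N}(s/2)^{N(N-1)}(s/4\pi)^{N/2}$, so the constant in (\ref{mu}) is the right one.

\subsection{Triangular matrices with unit row sums}

Let $\e=(1,\dots,1)^t$. Let $Z_+$ and $Z_-$ be the groups of upper and lower triangular matrices that fix $\e$. They are conjugate by the antidiagonal permutation matrix $w_0$. We denote their elements by $s\in Z_+$, $\ell\in Z_-$, and write $ds$, $d\ell$ for the Lebesgue measure on the off-diagonal entries.

Deleting the last row and column identifies $Z_+$ with the full upper triangular group of size $N-1$. So left and right multiplication by $s$ have the Jacobians $\prod[s_{ii}]^{N-i}$ and $\prod[s_{ii}]^{i}$. In $Z_-$ they are $\prod[\ell_{ii}]^{i-1}$ and $\prod[\ell_{ii}]^{N+1-i}$. Put $m(t)=\rho(t)D(t)^{1/2}$ for upper triangular $t$, and
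\begin{equation}\label{haar}
\ds s=D(s)^{-N/2}ds,\qquad d_ls=m(s)\,\ds s,\qquad d_rs=m(s)^{-1}\ds s .
\end{equation}
Then $d_ls$ and $d_rs$ are left and right Haar measures, and $\ds s$ is invariant under inversion. The same holds on $Z_-$ with $m(w_0\ell w_0)$ in place of $m(s)$.

Almost every $g$ is uniquely a product $hs$, and comparison of the measures at the unit gives
\begin{equation}\label{flag}
dg=d_lh\,d_rs,\qquad\oint\phi=\int_{Z_+}\phi(s)\,d_rs=\int_{Z_-}\phi(w_0\ell)\,d_r\ell .
\end{equation}
Next, regard $x\in(\HH^\times)^N$ as an element of $T$. The Gauss decomposition shows that multiplication maps $Z_-\times T\times Z_+$ diffeomorphically onto an open set $G'\subset G$ of full measure. At $\ell=s=1$ its Jacobian for the Lebesgue measures is $\prod[x_i]^{2(N-i)}$. Hence
\begin{equation}\label{cell}
g=\ell xs,\qquad dg=m(x)^{-2}\,d_l\ell\;dx\;d_rs .
\end{equation}
The configuration space of the magnet will appear as this space of double cosets.

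Define $\phi_0(hk)=\rho(h)$ for $h\in B$, $k\in Sp(N)$. If $F$ is bounded with compact support, then
\begin{equation}\label{Kb}
\|K^\Y_F(g,g')\|\le C_F\,\phi_0(g)\,\phi_0(g')\quad\text{for all }\Y .
\end{equation}

\begin{prop}\label{est}
{\rm(i)} For $F\in C_c^\infty(G)$ and $p\ge0$ there is a continuous $F_p\ge0$, supported in the support of $F$, such that $\|K_F^\Y\|\le|\Y|^{-p}K^0_{F_p}$ on $G\times G$.

{\rm(ii)} The integral $I=\int\phi_0(s)\,\ds s=\int\phi_0(w_0\ell)\,\ds\ell$ is finite.
\end{prop}

\begin{proof}
(i) By equivariance we may take $g,g'\in Sp(N)$. The function $\tau_\Y$ is an eigenfunction of $1-\Delta_T$, where $\Delta_T$ is an invariant Laplacian on $T$, with eigenvalue comparable to $|\Y|^2$. Integrate by parts repeatedly in (\ref{K}). This produces right-invariant derivatives of $F$ with coefficients bounded uniformly in $g$. We take for $F_p$ a multiple of the sum of their moduli.

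(ii) We use the standard estimate for local periods, as in \cite{II}. Let $\Xi_N(g)=\oint\phi_0(\cdot\,g)\phi_0$ be the Harish-Chandra function. By (\ref{haar}) and (\ref{flag}), $I^2=\int\Xi_N(s)\,\ds s$. The group $Z_+$ is conjugate to the upper triangular subgroup of $GL(N-1,\HH)\oplus1$, and a fixed conjugation changes $\Xi_N$ by a bounded factor. The Iwasawa decomposition therefore gives
$$I^2\le C\int_{GL(N-1,\HH)}\Xi_N(g\oplus1)\,\Xi_{N-1}(g)\,dg .$$
In the Cartan decomposition $g=k\diag(e^{t_i})k'$ the Jacobian is at most $C\exp(4\sum_{i<j<N}|t_i-t_j|)$. Moreover $\Xi_N(\diag(e^{t_i}))\le C(1+|t|)^d\exp(-2\sum_{i<j\le N}|t_i-t_j|)$ for some $d$ \cite[Prop.~7.15]{Kn}. As $t_N=0$, the integrand is at most a polynomial times $\exp(-2\sum|t_i|)$.
\end{proof}

\section{Eigenfunctions of the operator $Q(v,w)$}

\subsection{Integral representation}

In this section $U$ is complex, with $|\re a_j|<1$ for all $j$. Take $Y=Y_N$ and introduce the propagators
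$$k_a(z)=|z|^{-2-2a}\,\tau_Y(z),\qquad\tilde k_a(z)=|z|^{-2+2a}\,\tau_Y(z)^{-1}.$$
The layer operator $\Lambda^U$ maps functions of $x'\in\HH^{N-1}$ to functions of $x\in\HH^N$. Its kernel is the following ordered product of matrices in the last factor of $V_\Y$:
\begin{equation}\label{layer}
\Lambda^U(x|x')=\frac{k_{a_1}(x_1-x_1')\,\tilde k_{a_2}(x_1'-x_2)\,k_{a_3}(x_2-x_2')\cdots\tilde k_{a_{2N-2}}(x'_{N-1}-x_N)\,k_{a_{2N-1}}(x_N)}{q_Y(a_1)\,q_Y(a_3)\cdots q_Y(a_{2N-1})} .
\end{equation}
Starting from $\Psi=1$ for $N=0$, define the $\End V_\Y$-valued function
\begin{equation}\label{Psi}
\Psi_\Y^U=q_\Y(a_{2N})^{-1}\,\Lambda^U\,\Psi_{\Y'}^{U'},\qquad U'=(a_1,\dots,a_{2N-1}),\quad\Y'=(Y_1,\dots,Y_{N-1}).
\end{equation}
It does not depend on $a_0$, and it depends on $a_{2N}$ only through the prefactor.

\begin{theorem}\label{main}
Let $N\ge1$ and let $U$ be imaginary. The integral defining $\Psi^U_\Y(x)$ converges absolutely for almost all $x$ and is locally integrable. The transformation
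\begin{equation}\label{F}
(\F_Uf)(\Y)=\int\Psi_\Y^U(x)^*f(x)\,dx,\qquad f\in C_c^\infty(\HH^N),
\end{equation}
extends to a unitary operator from $L^2(\HH^N)$ onto $L^2(\Omega,d\mu;\End V_\Y)$, where $\End V_\Y$ has the Hilbert--Schmidt norm. Moreover
\begin{equation}\label{diag}
\F_U\,Q(v,w)\,\F_U^{-1}=q_\Y(v)/q_\Y(w).
\end{equation}
\end{theorem}

Surjectivity of $\F_U$ is the orthogonality relation. The isometry property, averaged over the $N!$ images of $\Omega$, is the completeness relation
$$\frac1{N!}\int d\mu(\Y)\,\tr\bigl(\Psi_\Y^U(x)\,\Psi_\Y^U(x')^*\bigr)=\prod_{k=1}^N\delta^4(x_k-x_k').$$
We shall see in (\ref{ThPsi}) that for $U=U_{i\lambda}$ this is the conjecture of \cite{DO1}.

\subsection{Convergence}

Written out, (\ref{Psi}) is an integral over a pyramid of points $x_k^M$, $1\le k\le M\le N$, with top row $x^N_k=x_k$. The norm of its integrand is a constant times the integrand of $\Psi_0^{\re U}$, which is positive. Put $\langle z\rangle=(1+|z|^2)^{1/2}$.

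\begin{prop}\label{conv}
For real $U$ with all $|a_j|<1$,
$$\int\Psi_0^U(x)\prod_{k=1}^N\langle x_k\rangle^{-4+2(a_{2k-1}-a_{2k-2})}\,dx<\infty .$$
\end{prop}

\begin{proof}
We use power counting in the manner of \cite{Wei}. Draw $x_k^M$ at height $M$ and abscissa $c=N-M+2k-2$, and say that an edge has weight $t$ if its propagator is $|\cdot|^{-4t}$. Add an edge of weight $(1-a_c)/2$ going down and to the left from each $x_1^M$ to a vertex $\infty$. The edge going down and to the right from $x_M^M$ ends at the vertex $0$. At each $x^M_k$ with $M<N$ the two left edges now have weights $(1\pm a_c)/2$, and the two right edges have weights $(1\pm a_{c+1})/2$. In the top row the two upward edges are absent.

Pass to the sphere $\HH\cup\infty$ with the measure $\langle z\rangle^{-8}dz$ and the chordal metric $d(z,z')=|z-z'|/(\langle z\rangle\langle z'\rangle)$, $d(z,\infty)=1/\langle z\rangle$. All powers of $\langle x^M_k\rangle$ cancel. We obtain the integral of $\prod_ed_e^{-4t_e}$ over a product of spheres, where $d_e$ and $t_e$ are the length and the weight of the edge $e$.

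Let $A$ be a set of at least two vertices that does not contain both $0$ and $\infty$. We claim that the total weight $t(A)$ of the edges inside $A$ is less than $|A|-1$. If $\infty\notin A$, charge each edge to its left end. Every vertex of the pyramid receives at most $1$, and a highest one in $A$ receives less. This proves the claim when $0\in A$. When $\infty\in A$, charge the right ends instead. Finally let $0,\infty\notin A$. If $A$ lies in one row, then $t(A)=0$. Otherwise a rightmost vertex receives nothing, a highest and a lowest vertex receive less than $1$, and one of these two differs from the rightmost one. The claim follows, and so $t(A)\le\theta(|A|-1)$ for a fixed $\theta<1$.

Take $\delta>0$ so small that edges shorter than $\delta$ cannot connect $0$ to $\infty$. Go through these edges in order of increasing length, and keep each one that does not close a cycle. We get a forest $\mathcal T$. For $\varepsilon<\delta$, apply the claim to the components of the graph of edges shorter than $\varepsilon$:
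$$\sum_{d_e<\varepsilon}t_e\le\theta\,\#\{e\in\mathcal T:\ d_e<\varepsilon\}.$$
Integration with $d\varepsilon/\varepsilon$ over $(0,\delta)$ gives $\prod_ed_e^{-4t_e}\le C\prod_{e\in\mathcal T}d_e^{-4\theta}$. There are finitely many forests, and no tree of $\mathcal T$ contains both fixed vertices. Since $4\theta<4$, each majorant can be integrated leaf by leaf.
\end{proof}

The logarithm of the positive integrand is affine in $U$, apart from the normalizing constant. On a closed cube of parameters it is therefore dominated by the sum of its values at the corners. In particular, $\Psi^U_\Y(x)$ is holomorphic in $U$ for almost every $x$.

\subsection{Permutation of parameters}

Let $-1<\re a'<\re a<1$, $b=a-a'$ and $\vartheta=q_Y(a)/q_Y(a')$. The entries of $|z|^n\sigma_n(z/|z|)$ are harmonic polynomials of degree $n$. So the Fourier transform of $k_a$ is $q_Y(a)|p|^{-2+2a+2i\nu}\sigma_n(p/|p|)$, up to a factor independent of $a$. This gives the chain rule
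\begin{equation}\label{chain}
R_b*k_a=\vartheta\,k_{a'} .
\end{equation}
For distinct points $y_1,y_2,y$ it implies two star--triangle relations, which are special cases of those in \cite{CDI,DO1}:
\begin{align}
\int R_b(y-z)\,\tilde k_{a'}(y_1-z)\,k_a(z-y_2)\,dz&=\vartheta\,|y_1-y_2|^{-2b}\,\tilde k_a(y_1-y)\,k_{a'}(y-y_2),\label{st1}\\
\int R_b(y-z)\,k_a(y_1-z)\,\tilde k_{a'}(z-y_2)\,dz&=\vartheta\,|y_1-y_2|^{-2b}\,k_{a'}(y_1-y)\,\tilde k_a(y-y_2).\label{st2}
\end{align}
To get (\ref{st1}), put $y_1=0$, write $(-z)^{-1}(z-y_2)=(z^{-1}-y_2^{-1})y_2$, and take $z^{-1}$ as the integration variable. The powers of $|z|$ cancel and (\ref{chain}) applies. For (\ref{st2}) put $y_2=0$ and write $(y_1-z)z^{-1}=y_1(z^{-1}-y_1^{-1})$. All these integrals converge absolutely.

\begin{prop}\label{perm}
Let $1\le j\le2N$ and $b=a_j-a_{j-1}$. If $j$ is odd, assume $\re b>0$. Then, almost everywhere and with absolutely convergent integrals,
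\begin{equation}\label{SPsi}
S_j(b)\,\Psi_\Y^U=\Psi_\Y^{s_jU}.
\end{equation}
\end{prop}

\begin{proof}
For even $j$ we may also assume $\re b>0$, by analyticity. We use induction on $N$. The layer operators satisfy
\begin{equation}\label{SL}
S_1(b)\Lambda^U=\Lambda^{s_1U},\qquad S_j(b)\Lambda^U=\Lambda^{s_jU}S_{j-1}(b),\quad2\le j\le2N-1,
\end{equation}
where $S_{j-1}$ refers to the chain with $N-1$ sites. The first relation is (\ref{chain}). For $j=2k-1$ the second is (\ref{st1}) applied at the vertex $x_k$. For $j=2k$ it is (\ref{st2}) read from right to left, with $y_1=x_k$, $y_2=x_{k+1}$, $y=x_k'$. In each case the denominator of (\ref{layer}) absorbs $\vartheta$.

For $2\le j\le2N-1$ we have $(s_jU)'=s_{j-1}U'$, and the induction hypothesis applies. For $j=1$ we use that $\Psi^{U'}_{\Y'}$ does not depend on $a_1$. For $j=2N$, multiplication by $|x_N|^{-2b}$ turns $k_{a_{2N-1}}(x_N)$ into $k_{a_{2N}}(x_N)$. The remaining dependence on these two parameters is the symmetric factor $q_\Y(a_{2N-1})^{-1}q_\Y(a_{2N})^{-1}$.

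For real $U$ and the label $0$ all integrands are positive, so the order of integration is immaterial, and the result is finite almost everywhere by Proposition~\ref{conv}. This justifies Fubini's theorem in the general case.
\end{proof}

Let us compare with \cite{DO1}. The eigenfunctions of that paper are, up to a phase and a constant, the matrix elements of a function $\Theta^\gamma_\Y$ with $\gamma=i\lambda$. It is built by iterating the layers
\begin{equation}\label{DOlayer}
\prod_{k<N}|x_k-x_{k+1}|^{-2\gamma}\ k_{-\frac\gamma2}(x_1-x_1')\,\tilde k_{\frac\gamma2}(x_1'-x_2)\cdots k_{-\frac\gamma2}(x_{N-1}-x'_{N-1})\,\tilde k_{\frac\gamma2}(x'_{N-1}-x_N)\,k_{\frac\gamma2}(x_N).
\end{equation}
We allow $|\re\gamma|<2$. Apart from normalization, (\ref{DOlayer}) is $\prod_{k<N}S_{2k}(\gamma)\,\Lambda^{W}$ with $W=s_2s_4\cdots s_{2N-2}U_\gamma$. The list $W'$ agrees with the list $U_\gamma$ for $N-1$ sites, except possibly at its ends. By Proposition~\ref{perm} and induction, $\Theta^\gamma_\Y$ converges absolutely almost everywhere, is locally integrable, and
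\begin{equation}\label{ThPsi}
\Theta^\gamma_\Y=C_\Y(\gamma)\,\Psi_\Y^{U_\gamma}.
\end{equation}
Here $C_\Y(\gamma)$ is a monomial in the $q_{Y_k}(\pm\gamma/2)$ with integer exponents independent of $\gamma$. By (\ref{q}), $|C_\Y(\gamma)|=1$ for imaginary $\gamma$, and $C_\Y(\gamma)\overline{C_\Y(-\gamma)}=1$ for real $\gamma$.

\subsection{Change of parameters}

For imaginary $U$ we have $\|\Psi^U_\Y\|\le\Psi_0^0$. So the integral (\ref{F}) is defined on the space $\mathcal D$ of functions with finite norm $\|f\|_{L^2}+\langle\Psi^0_0,|f|\rangle$. The space $C_c^\infty(T)$ is dense in $\mathcal D$. If $\F_U$ extends from $C_c^\infty(T)$ to a unitary operator, that operator is therefore given by (\ref{F}) on all of $\mathcal D$.

\begin{prop}\label{red}
If $\F_0$, the transformation for $U=(0,\dots,0)$, extends to a unitary operator, then Theorem~\ref{main} holds for every imaginary $U$.
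\end{prop}

\begin{proof}
Let $U$ be imaginary, $b=a_j-a_{j-1}$ and $f\in C_c^\infty(\HH^N)$. We show that $S_j(b)f\in\mathcal D$ and
\begin{equation}\label{weak}
\langle\Psi_\Y^{s_jU},f\rangle=\langle\Psi_\Y^U,S_j(b)f\rangle .
\end{equation}
For even $j$ this is immediate from (\ref{SPsi}). For $j=2k-1$ replace $a_j$ by $a_j+\varepsilon$, $0<\varepsilon\le\frac12$. Then (\ref{weak}) follows from (\ref{SPsi}) by Fubini's theorem. For $0\le\varepsilon\le\frac12$ the function $S_j(b+\varepsilon)f$ is continuous in $\varepsilon$ and bounded, as its Fourier representation shows. For large $x_k$ it is given by convolution with $R_{b+\varepsilon}$. Hence
$$|S_j(b+\varepsilon)f|\le C\langle x_k\rangle^{2\varepsilon}\prod_i\langle x_i\rangle^{-4}.$$
This is exactly the weight in Proposition~\ref{conv}. So $S_j(b)f\in\mathcal D$, and we can let $\varepsilon\to0$ by dominated convergence, the majorant being the sum of those for $\varepsilon=0$ and $\varepsilon=\frac12$.

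By conjugation of (\ref{weak}), if $\F_U$ is unitary then so is $\F_{s_jU}$, and
\begin{equation}\label{FS}
\F_{s_jU}\,S_j(a_j-a_{j-1})=\F_U .
\end{equation}
Moreover $\F_U$ does not depend on $a_0$. Permutations and changes of $a_0$ lead from the zero list to any imaginary list, so every $\F_U$ is unitary.

Now put $a=(a_1,\dots,a_{2N-1})$ and read (\ref{Q}) from right to left, starting with the list $(w,a,v)$. The factors first carry $v$ to the left end and then carry $w$ to the right end. By (\ref{FS}), $\F_{(v,a,w)}Q(v,w)=\F_{(w,a,v)}$. Since $\F_U$ depends on $a_0,a_{2N}$ only through the factor $q_\Y(a_{2N})$, this is (\ref{diag}).
\end{proof}

\section{Completeness of the eigenfunctions}

It remains to study $\Theta^0_\Y$. We keep a real parameter $\gamma\in(-2,2)$, because it will be needed in Section 6. In the pyramid substitute
\begin{equation}\label{r}
x_k^{M-1}=(1-r^M_k)\,x_k^M+r_k^M\,x_{k+1}^M,\qquad r_k^M\in\HH,\quad1\le k<M\le N .
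\end{equation}
Then $x_k^M-x_k^{M-1}=r_k^M(x_k^M-x_{k+1}^M)$ and $x_k^{M-1}-x^M_{k+1}=(1-r_k^M)(x_k^M-x_{k+1}^M)$. The differences $x^M_k-x^M_{k+1}$ cancel from (\ref{DOlayer}) and the measure, and we get
\begin{equation}\label{Theta}
\Theta^\gamma_\Y(x)=\int\ \bigotimes_{M=1}^N\frac{\tau_{Y_M}(\varkappa_M\,x_M^M)}{|x_M^M|^{2+\gamma}}\ \prod_{k<M}|r^M_k(1-r^M_k)|^{\gamma-2}\,dr^M_k,
\end{equation}
where $\varkappa_M=r^M_1(1-r^M_1)^{-1}\cdots r^M_{M-1}(1-r^M_{M-1})^{-1}$.

By (\ref{r}), each $x^M_k$ is a linear form in $x_k,\dots,x_{k+N-M}$ with left coefficients of sum one. The two sides of the pyramid thus define matrices $\ell\in Z_-$ and $\rr\in Z_+$ that depend only on the $r^M_k$:
$$\ell:\ x\mapsto(x_1^N,x_1^{N-1},\dots,x_1^1),\qquad\rr:\ x\mapsto(x_1^1,x_2^2,\dots,x_N^N).$$

\subsection{Example: $N=2$}

There is one variable $r$, and
$$\ell=\begin{pmatrix}1&0\\1-r&r\end{pmatrix},\quad\rr=\begin{pmatrix}1-r&r\\0&1\end{pmatrix},\quad w_0\ell=h\,\rr,\quad h=\begin{pmatrix}1&0\\(1-r)^{-1}&-r(1-r)^{-1}\end{pmatrix}.$$
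The diagonal of $h$ is $(\varkappa_1,-\varkappa_2)$. Further, $\ds\ell=|r|^{-4}dr$, $\rho(h)=|r|^2|1-r|^{-2}$ and $m(\rr)=1$. Their product is the measure in (\ref{Theta}) at $\gamma=0$. Both facts persist for all $N$.

\subsection{The pyramid as a flag manifold}

\begin{prop}\label{coord}
Up to null sets, $(r^M_k)\mapsto\ell$ is a bijection onto $Z_-$. One has $w_0\ell=h\,\rr$ with $h\in B$, $h_{MM}=(-1)^{M-1}\varkappa_M$, and
\begin{equation}\label{meas}
\rho(h)\,m(\rr)\,\ds\ell=\prod_{k<M}|r^M_k(1-r^M_k)|^{-2}\,dr^M_k,\qquad D(\ell)D(\rr)=\prod_{k<M}[r_k^M(1-r_k^M)] .
\end{equation}
\end{prop}

\begin{proof}
The $M$-th rows of $w_0\ell$ and $\rr$ are the forms $x_1^M$ and $x_M^M$. Modulo the left span of the forms in lower rows of the pyramid, (\ref{r}) reads $x_k^M\equiv-r_k^M(1-r_k^M)^{-1}x_{k+1}^M$. By induction this span is generated by $x_1^1,\dots,x_{M-1}^{M-1}$, and $x_1^M\equiv(-1)^{M-1}\varkappa_Mx_M^M$. This proves the statement about $h$.

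Put $r_k=r_k^N$. Then $\ell=(1\oplus\ell')\,C$, where $\ell'$ is the matrix for the pyramid with $N-1$ rows, and $C\in Z_-$ is bidiagonal with $C_{k+1,k}=1-r_k$, $C_{k+1,k+1}=r_k$. Let $\zeta$ be the first column of $\ell^{-1}$, which is also that of $C^{-1}$. It satisfies $\zeta_1=1$ and $\zeta_{k+1}=(1-r_k^{-1})\zeta_k$. So a generic $\ell\in Z_-$ determines the $r_k$, and then $\ell'$. Bijectivity follows by induction.

For the Jacobian write the variation of $\ell$ as
$$\delta\ell=(1\oplus\ell')\,\bigl((0\oplus\ell'^{-1}\delta\ell')+\delta C\,C^{-1}\bigr)\,C .$$
The first summand has zero first column. The first column of the second has the entries $-\delta r_k\,r_k^{-1}\zeta_k$, which contribute $\prod[r_k]^{k-N}[1-r_k]^{N-1-k}$. By the Jacobians of Section 3.2, right multiplication by $C$ contributes $\prod[r_k]^{N-k}$, and the left multiplications by $1\oplus\ell'$ and $\ell'^{-1}$ together contribute $D(\ell')$. Thus $d\ell=D(\ell')\,d\ell'\prod[1-r_k]^{N-1-k}dr_k$. By induction,
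$$D(\ell)=\prod_{k<M}[r_k^M],\qquad d\ell=\prod_{k<M}[r_k^M]^{N-M}\,[1-r_k^M]^{M-1-k}\,dr_k^M .$$
Also $[\rr_{kk}]=\prod_{M>k}[1-r_k^M]$, which gives the second formula in (\ref{meas}). In the first formula the exponents of $[r^M_k]$ and $[1-r^M_k]$ on the left are
$$\bigl(M-\tfrac{N+1}2\bigr)-\tfrac N2+(N-M)=-\tfrac12,\qquad-\bigl(M-\tfrac{N+1}2\bigr)+\bigl(k-\tfrac N2\bigr)+(M-1-k)=-\tfrac12 .\qedhere$$
\end{proof}

\subsection{Reduction to the Plancherel formula}

Put $\chi(t)=D(t)^{\gamma/4}$. To a function $F$ on $G$ we attach
\begin{align*}
O_F^\gamma(x)&=\frac{\chi(x)}{m(x)}\iint F(\ell xs)\,\chi(\ell)^{-1}\chi(s)\,\ds\ell\,\ds s,\\
M_F^\gamma(\Y)&=\iint K_F^\Y(w_0\ell,s)\,\chi(\ell)\chi(s)\,\ds\ell\,\ds s .
\end{align*}
Every function in $C_c^\infty(T)$ equals $O^\gamma_F$ for some $F\in C_c^\infty(G')$.

\begin{prop}\label{pars}
Let either $|\gamma|<2$ and $F,F'\in C_c^\infty(G')$, or $\gamma=0$ and $F,F'\in C_c^\infty(G)$. Then $M^\gamma_F(\Y)$ decreases faster than any power of $|\Y|$, and
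\begin{gather}
M_F^\gamma(\Y)=(-1)^{\sum_k(k-1)n_k}\,\langle\Theta^\gamma_\Y,O^\gamma_F\rangle,\label{MO}\\
\int O_F^\gamma\;\overline{O_{F'}^{-\gamma}}\,dx=\int_\Omega\tr\bigl(M_F^\gamma(\Y)\,M_{F'}^{-\gamma}(\Y)^*\bigr)\,d\mu(\Y).\label{OO}
\end{gather}
All the integrals converge absolutely.
\end{prop}

\begin{proof}
Define $E(hs)=\rho(h)\tau_\Y(h)\,m(s)\chi(s)$ almost everywhere on $G$. By (\ref{K}) and (\ref{flag}),
$$M^\gamma_F(\Y)=\int\chi(\ell)\,\ds\ell\int_GF(g)\,E(w_0\ell g)\,dg .$$
Insert $g=\ell_1xs_1$ with the measure (\ref{cell}), and replace $\ell$ by $\ell\ell_1^{-1}$. By (\ref{haar}) this gives
$$M^\gamma_F(\Y)=\int\frac{O_F^\gamma(x)}{m(x)\chi(x)}\Bigl(\int E(w_0\ell x)\,\chi(\ell)\,\ds\ell\Bigr)dx .$$
Let $t=\diag(x_1^1,\dots,x_N^N)$. Then $w_0\ell x=(ht)(t^{-1}\rr\,x)$, with the first factor in $B$ and the second in $Z_+$. Hence
$$E(w_0\ell x)=m(x)\chi(x)\ \rho(h)\,m(\rr)\chi(\rr)\ \tau_\Y(ht)\prod_M|x_M^M|^{-2-\gamma}.$$
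Proposition~\ref{coord} and (\ref{Theta}) now give (\ref{MO}).

For the label $0$ and a continuous $F\ge0$ with compact support, this computation involves only positive integrands, and its result is finite. Indeed, in the first case $O^\gamma_F$ is bounded with compact support and $\Theta^\gamma_0$ is locally integrable. In the second case we use (\ref{Kb}) and Proposition~\ref{est}(ii). This justifies the computation in general. Together with Proposition~\ref{est}(i), it also shows that
\begin{equation}\label{dom}
\iint\|K_F^\Y(w_0\ell,s)\|\,\chi(\ell)\chi(s)\,\ds\ell\,\ds s\le C_p\,|\Y|^{-p}\quad\text{for all }p .
\end{equation}

To prove (\ref{OO}) we evaluate in two ways the integral
$$\iint\chi(\ell_0)^{-1}\chi(s_0)\Bigl(\int_GF(\ell_0gs_0)\,\overline{F'(g)}\,dg\Bigr)\ds\ell_0\,\ds s_0 .$$
First insert (\ref{cell}) and take $\ell_0\ell$, $ss_0$ as new variables. By (\ref{haar}) we get the left side of (\ref{OO}). On the other hand, by (\ref{Pl}) and (\ref{flag}) the inner integral is
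$$\int_\Omega d\mu(\Y)\iint\tr\Bigl(K_F^\Y(w_0\ell\ell_0^{-1},ss_0)\,K_{F'}^\Y(w_0\ell,s)^*\Bigr)\,d_r\ell\,d_rs .$$
With $\ell\ell_0^{-1}$, $ss_0$ as new variables we get the right side of (\ref{OO}). The second evaluation converges absolutely by (\ref{dom}), applied to $F,\gamma$ and to $F',-\gamma$. The first is valid for $F,F'\ge0$ by positivity, and its result is then finite. It follows for all $F,F'$, since they are dominated by nonnegative functions of the same class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Convergence is Proposition~\ref{conv}. By Proposition~\ref{red} it remains to prove that $\F_0$ is unitary. Take $\gamma=0$ and $F\in C_c^\infty(G)$. By Proposition~\ref{pars} and (\ref{ThPsi}), $O_F^0\in\mathcal D$, and $\F_0\overline{O^0_F}$ equals $(M^0_F)^*$ up to a phase depending only on $\Y$. So (\ref{OO}) shows that $\F_0$ is isometric on $C_c^\infty(T)$, and hence on $\mathcal D$. We must show that the fields $M^0_F$ are dense in $L^2(\Omega,d\mu;\End V_\Y)$.

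For continuous $\phi$ in the space of $\pi_\Y$ put
$$\lambda_+\phi=\int\phi(s)\,\ds s,\qquad\lambda_-\phi=\int\phi(w_0\ell)\,\ds\ell .$$
By Proposition~\ref{est}(ii) these maps are continuous for the supremum norm on $Sp(N)$. They are onto $V_\Y$, as one sees by taking $\phi$ supported in the open sets $BZ_+$ and $Bw_0Z_-$. By (\ref{Kb}) the operators $A_\pm(F)=\lambda_\pm\pi_\Y(F)$ are bounded uniformly in $\Y$. With $F_2^*(g)=\overline{F_2(g^{-1})}$, Fubini's theorem gives
$$M^0_{F_1*F*F_2^*}(\Y)=A_-(F_1)\,\pi_\Y(F)\,A_+(F_2)^* .$$
Suppose that a field $H(\Y)$ is orthogonal to all $M^0_F$. Then the square integrable field $A_-(F_1)^*HA_+(F_2)$ is orthogonal to all $\pi_\Y(F)$. By the density statement after (\ref{Pl}), it vanishes almost everywhere. Let $F_1,F_2$ run through a countable approximate identity. For almost every $\Y$ we find that $H(\Y)\lambda_+\phi$ is orthogonal to $\lambda_-\phi'$ for all continuous $\phi,\phi'$. Hence $H=0$.
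\end{proof}

\section{Fishnet integrals}

For $0<\gamma<2$, the $N\times L$ fishnet with external points $\xi,0,\eta,\infty$ is
\begin{equation}
I_{N,L}(\xi,\eta)=\int\prod_{k=1}^N\Bigl(\prod_{l=0}^L|x_{k,l}-x_{k,l+1}|^{2\gamma-4}\prod_{l=1}^L|x_{k,l}-x_{k+1,l}|^{-2\gamma}\,dx_{k,l}\Bigr),
\end{equation}
where $x_{k,0}=\xi$, $x_{k,L+1}=\eta$ and $x_{N+1,l}=0$. Ordinary massless propagators correspond to $\gamma=1$. Put
$$P=\prod_kS_{2k-1}(\gamma),\qquad X=\prod_kS_{2k}(\gamma).$$
Then $c_\gamma^{N(L+1)}I_{N,L}(\xi,\eta)$ is the kernel of $P(XP)^L$ at the points $\xi\e$, $\eta\e$. Let $\Psi^\pm_\Y=\Psi_\Y^{U_{\pm\gamma}}$ and
$$e(Y)=\frac{q_Y(\gamma/2)}{q_Y(-\gamma/2)}=4^{-\gamma}\Bigl|\frac{\Gamma(Y-\gamma/2)}{\Gamma(Y+\gamma/2)}\Bigr|^2,\qquad e(\Y)=\prod_ke(Y_k).$$
Note that $|q_Y(\pm\gamma/2)|^2=e(Y)^{\pm1}$, and that $e(Y)$ is comparable to $|Y|^{-2\gamma}$ by Stirling's formula. Proposition~\ref{perm} gives
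\begin{equation}\label{PX}
P\,\Psi_\Y^+=e(\Y)\,\Psi_\Y^-,\qquad X\,\Psi_\Y^-=\Psi_\Y^+ .
\end{equation}

\begin{prop}\label{coin}
For $\xi\ne0$ the first relation in (\ref{PX}) holds at the point $\xi\e$, with absolutely convergent integrals. Up to a sign depending only on $\Y$,
\begin{equation}\label{val}
\Psi_\Y^-(\xi\e)=c_\gamma^{-N(N-1)/2}\,q_\Y(\tfrac\gamma2)^{-1}\,q_\Y(-\tfrac\gamma2)^{-N}\,|\xi|^{N(\gamma-2)}\bigotimes_k\tau_{Y_k}(\xi).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{chain}) and (\ref{st1}), the kernels of $P\Lambda^{U_\gamma}$ and $\Lambda^{U_{-\gamma}}X$ agree for every $x$ with $x_N\ne0$ and almost every $x'$. So the first relation in (\ref{PX}) holds, with absolute convergence, at each such $x$ where $\Psi_0^-(x)$ is finite. At $x=\xi\e$ the matrices in (\ref{layer}) cancel in pairs up to sign:
$$\Lambda^{U_{-\gamma}}(\xi\e|x')=\pm\,q_{Y_N}(-\tfrac\gamma2)^{-N}\,c_\gamma^{1-N}\,k_{-\frac\gamma2}(\xi)\prod_{k<N}R_\gamma(\xi-x_k').$$
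Thus $\Psi_\Y^-(\xi\e)$ is an explicit factor times $(P\Psi^+_{\Y'})(\xi\e)=e(\Y')\Psi^-_{\Y'}(\xi\e)$. Finiteness and (\ref{val}) follow by induction on $N$.
\end{proof}

\begin{theorem}\label{fish}
Let $L\ge N$ and $1\le\gamma<2$. Let the angle $\varphi$ between the nonzero vectors $\xi$ and $\eta$ lie in $(0,\pi)$. Then $I_{N,L}$ converges and
\begin{equation}\label{BMN}
I_{N,L}(\xi,\eta)=(|\xi||\eta|)^{N(\gamma-2)}\int_\Omega d\mu(\Y)\prod_{k=1}^N\Bigl(\frac{e(Y_k)}{c_\gamma}\Bigr)^{L+N}\Bigl(\frac{|\xi|}{|\eta|}\Bigr)^{-2i\nu_k}\frac{\sin(n_k+1)\varphi}{\sin\varphi}.
\end{equation}
\end{theorem}

\begin{proof}
Let $f,f'\in C_c^\infty(T)$ be real. By Proposition~\ref{pars} and (\ref{ThPsi}),
$$f'(x)=\int_\Omega\tr\bigl(\Psi^+_\Y(x)\,\langle\Psi_\Y^-,f'\rangle^*\bigr)\,d\mu$$
almost everywhere. The integrand is bounded by $\Psi_0^+(x)$ times a rapidly decreasing function of $\Y$. Since $P$ and $X$ have positive kernels, (\ref{PX}) allows us to apply them under the integral sign:
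\begin{equation}\label{smear}
\langle f,P(XP)^Lf'\rangle=\int_\Omega e(\Y)^{L+1}\,\tr\bigl(\langle\Psi_\Y^-,f\rangle\,\langle\Psi_\Y^-,f'\rangle^*\bigr)\,d\mu .
\end{equation}

Let $\delta_\varepsilon\ge0$ be a standard mollifier, and take $f=\prod\delta_\varepsilon(x_k-\xi)$, $f'=\prod\delta_\varepsilon(x_k-\eta)$. We have $R_\gamma*\delta_\varepsilon\le CR_\gamma$, and $R_\gamma*\delta_\varepsilon\to R_\gamma$ away from the origin. By Proposition~\ref{coin} and dominated convergence,
$$\langle\Psi^-_\Y,f\rangle=e(\Y)^{-1}\langle\Psi_\Y^+,Pf\rangle\longrightarrow\Psi_\Y^-(\xi\e).$$
In particular $\langle\Psi_0^-,f\rangle$ stays bounded. So $\|\langle\Psi_\Y^-,f\rangle\|^2\le C\prod_ke(Y_k)^{\epsilon_k}$, where the product is the squared modulus of the total normalizing factor in (\ref{layer}), (\ref{Psi}). In passing from $N-1$ to $N$ sites, each $\epsilon_k$ is replaced by $-1-\epsilon_k$, and $\epsilon_N=N-1$. Hence the $\epsilon_k$ are the numbers $2i-N-1$, $i=1,\dots,N$, in some order.

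Now we use the freedom in the choice of $\Omega$. Choose it so that $|Y_k|$ increases with $\epsilon_k$, and call these moduli $t_1\le\dots\le t_N$. The trace costs a factor $\prod(n_k+1)$. Including the density of $\mu$, the integrand in (\ref{smear}) is at most
$$C\prod_it_i^{\,4(i-1)+2-2\gamma(L+2i-N)}=C\prod_it_i^{-2-4i(\gamma-1)-2\gamma(L-N)} .$$
For $\gamma>1$ this is integrable in $\nu$ and summable in $n$. So the right side of (\ref{smear}) has a finite limit, which is computed from (\ref{val}). Write the left side as $\langle Pf,X(PX)^{L-1}Pf'\rangle$. Fatou's lemma shows that $I_{N,L}$ is finite, and dominated convergence then gives the limit $c_\gamma^{N(L+1)}I_{N,L}$. This proves (\ref{BMN}) for $\gamma>1$. Its integrand is symmetric, so it holds for every $\Omega$.

Finally let $\gamma\downarrow1$. The integrand of (\ref{BMN}), with the density of $\mu$, is uniformly bounded by $C\prod_k|Y_k|^{-3}$, so the right side converges. The integrand of $I_{N,L}$ has the form $A_1A_2^\gamma$ with positive $A_1,A_2$. We use dominated convergence where $A_2\ge1$ and monotone convergence where $A_2<1$.
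\end{proof}

For $\gamma=1$ we have $e(Y)/c_1=\pi^2/\bigl(\nu^2+\frac{(n+1)^2}4\bigr)$. The resulting integral is evaluated in \cite[Sec.~2]{BDKKZ}: their expression (2.26) equals their determinant (2.6). With $z=e^{i\varphi}|\xi|/|\eta|$, this turns Theorem~\ref{fish} into the Basso--Dixon formula
$$\frac{I_{N,L}(\xi,\eta)}{\pi^{2NL}}=\frac{\det\bigl(\mathcal M_{L-N+i+j-1}\bigr)_{i,j=1}^N}{|\eta|^{2N}(z-\bar z)^N\prod_{k=0}^{2N-1}(L-N+k)!},$$
where the entries are the ladder functions
$$\mathcal M_p=\sum_{j=p}^{2p}\frac{(p-1)!\,j!\,(-\log z\bar z)^{2p-j}}{(j-p)!\,(2p-j)!}\bigl(\mathrm{Li}_j(z)-\mathrm{Li}_j(\bar z)\bigr).$$

\section{Conclusions}

We have proved that the separated variables describe the whole spectrum of the open scalar $SO(1,5)$ magnet. The joint spectrum of the operators $Q(v,w)$ is labelled by the unitary principal series of $GL(N,\HH)$ and has multiplicity $\prod_k(n_k+1)^2$; there are no further states. By the replacement of parameters, it was enough to establish this for one chain. The Hilbert space of that chain is a space of functions on $Z_-\backslash GL(N,\HH)/Z_+$.

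Several related questions are not covered by these results.
\begin{itemize}
\item Chains with nonzero spins at the sites \cite{DO3}. We expect the characters $\chi$ of $Z_\pm$ to be replaced by finite-dimensional representations.
\item Completeness of the eigenfunctions of \cite{DFO} in a general dimension. Section 5 uses the multiplication of quaternions and has no evident analogue there.
\item The spectral problem for the closed $SO(1,5)$ magnet.
\end{itemize}

\end{document}
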